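# On a linear gap between algebraic and pseudoholomorphic arrangements of two plane real curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every large $a$ we construct an arrangement in $\mathbb{RP}^2$ of two nonsingular real pseudoholomorphic curves, of degrees $a$ and $4$, which cannot be realized by an algebraic quartic and an algebraic curve of degree at most $(1+c)a$, even if additional ovals are allowed. Here $c>0$ is an absolute constant. The quartic can be replaced by a curve of any degree divisible by $4$, and then both degrees may be increased by the factor $1+c$. The obstruction is a version of Menelaus' theorem in which some of the intersection points are ignored.

## §1. Introduction

The classification of mutual arrangements of nonsingular real plane curves is the reducible counterpart of Hilbert's 16th problem. It goes back to Polotovskiy [9]; see [4], [7] for recent results. Most of the restrictions used in it hold for real pseudoholomorphic curves as well, so a basic question is how far the algebraic classification is from the pseudoholomorphic one.

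The two classifications are known to differ. This happens for a sextic and a line [8], for a quartic and a cubic [5], and for a quartic and three lines [7]. For a single nonsingular curve, Orevkov [6] found algebraically unrealizable complex orientations in infinitely many degrees.

All these proofs use the exact value of the degree. For instance, Mikhalkin observed that the example in [7] can be excluded by a generalized Menelaus theorem [7, Remark 1]. That theorem is a single relation between *all* the points where a curve meets three lines, and it gives no information if one of these points is unknown. The known examples thus leave open the possibility that any pseudoholomorphic arrangement of two curves becomes algebraic after a bounded increase of the degrees, or at least after an increase by a factor $1+o(1)$.

We show that this is not so (Theorem 2 in §3). There is a constant $c>0$ with the following property. For any $a\ge 1/c$ and any positive $b$ divisible by $4$, some arrangement of two nonsingular real pseudoholomorphic curves of degrees $a$ and $b$ is not contained in any arrangement of two nonsingular real algebraic curves of degrees at most $(1+c)a$ and $(1+c)b$. So the two problems differ even asymptotically, and they already do so when one of the curves is a quartic. As far as we know, no unbounded gap was previously known for two plane curves.

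The proof has two ingredients.

- The first is a Menelaus-type relation which survives when a fixed proportion of the intersection points is ignored (Theorem 1 in §2). It applies to all nonsingular real curves, separating or not.
- The second is a system of long nests, which we call barriers. By Bézout's theorem, they force three auxiliary lines to meet the two curves almost in a prescribed order.

The Hermitian forms in §2 come from Vinnikov's theory of self-adjoint determinantal representations [11], [3]. For hyperbolic curves, the link between that theory and eigenvalue inequalities was exploited in [2] and [10]. Violating a residue identity by a non-analytic perturbation is an idea used in [6].

## §2. A Menelaus-type theorem with omitted points

Let $(x:y:t)$ be coordinates on $\mathbb P^2$, let $O=(0:0:1)$, and let $\theta$ be the polar angle of $(x,y)$. The form $d\theta$ is well defined on $\mathbb{RP}^2\setminus\{O\}$. We call a point of an oriented curve in $\mathbb{RP}^2\setminus\{O\}$ *positive* if $d\theta$ is positive on the oriented tangent at this point.

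Let $X_1,X_2,X_3\in\mathbb R^2$ be pairwise non-proportional vectors with
$$X_1+X_2+X_3=0. \tag{1}$$
Let $L_i$ be the line through $O$ and $(X_i:0)$. We write a point $p\in L_i\setminus\{O\}$ as $(X_i:t(p))$.

**Theorem 1.** *Let $C$ be a nonsingular real algebraic curve of degree $d$ which is transverse to $L_1,L_2,L_3$ and does not pass through $O$. Orient $\mathbb RC$ arbitrarily. Let $0\le e<d/3$, and for $i=1,2,3$ let $P_i\subset\mathbb RC\cap L_i$ be a set of $d-e$ positive points. Then there are numbers $\lambda(p)$, $p\in P_1\cup P_2\cup P_3$, such that*
$$0\le\lambda(p)\le\frac1{d-3e},\qquad \sum_{p\in P_i}\lambda(p)=1\quad(i=1,2,3),\qquad \sum_{i=1}^3\sum_{p\in P_i}\lambda(p)\,t(p)=0. \tag{2}$$

For $e=0$ all the weights equal $1/d$. We then recover Newton's theorem on diameters, which is the form taken by Menelaus' theorem for three concurrent lines.

*Proof.* Let $g$ be the genus of $C$. For a divisor $D$ on $C$, let $\mathcal L(D)$ be the space of meromorphic functions $f$ with $(f)\ge-D$, and let $h^0(D)$ be its dimension.

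*Step 1. A differential compatible with the orientation.* The rational forms
$$\frac{x\,dy-y\,dx}{x^2+y^2+t^2},\qquad\frac{y\,dt-t\,dy}{x^2+y^2+t^2},\qquad\frac{t\,dx-x\,dt}{x^2+y^2+t^2}$$
span every cotangent plane of $\mathbb{RP}^2$. Hence a positive $1$-form on the oriented curve $\mathbb RC$ is their linear combination with continuous coefficients. By the Stone–Weierstrass theorem, these coefficients can be approximated by real rational functions whose denominators are powers of $x^2+y^2+t^2$.

We obtain a real meromorphic differential $\omega$ on $C$ which is finite and positive everywhere on $\mathbb RC$. Therefore $(\omega)=Z+\bar Z$, where $Z$ has degree $g-1$ and no real points in its support.

We may assume that $h^0(Z)=0$. Indeed, if $h^0(Z)>0$, choose a non-real point $p$ with $h^0(Z-p)=h^0(Z)-1$. By the Riemann–Roch theorem,
$$h^0(\bar Z+p)=h^0(Z-p)+1=h^0(\bar Z).$$
After conjugation this gives $\mathcal L(Z+\bar p)=\mathcal L(Z)$, whence $\mathcal L(Z+\bar p-p)=\mathcal L(Z-p)$. Thus replacing $Z$ by $Z+\bar p-p$ decreases $h^0(Z)$ and preserves $Z+\bar Z$.

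*Step 2. Two residue identities.* After a rotation of the $(x,y)$-plane, we may write $X_i=x_i\cdot(1,\xi_i)$ with $x_i\ne0$. By (1), the numbers $x_i$ are proportional to $1/\prod_{j\ne i}(\xi_i-\xi_j)$.

Put $\xi=y/x$ and $\zeta=t/x$, so that $t(p)=x_i\zeta(p)$ on $L_i$. Let $H$ and $F_i$ be the divisors cut on $C$ by $\{x=0\}$ and $L_i$. Then $(\xi-\xi_i)=F_i-H$ and $(\zeta)\ge-H$. Set
$$Q=\sum_i(F_i-P_i),\qquad V=\mathcal L(Z+H-Q).$$
The divisor $Q$ is real and effective of degree $3e$. By Riemann–Roch, $r:=\dim V\ge d-3e$.

For $p\in P_i$, consider the Hermitian form
$$q_p(f)=|f(p)|^2\,\frac{\omega}{d\xi}(p)$$
on $V$. It has rank at most one, and it is non-negative because $p$ is a positive point.

For $f\in V$, put $f^*(p)=\overline{f(\bar p)}$. The divisor of $ff^*\omega$ is at least $2Q-2H$. Hence the differentials
$$\frac{ff^*\omega}{(\xi-\xi_i)(\xi-\xi_j)}\quad(i\neq j)\qquad\text{and}\qquad\frac{\zeta ff^*\omega}{(\xi-\xi_1)(\xi-\xi_2)(\xi-\xi_3)}$$
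have at most simple poles, lying in $P_i\cup P_j$ and in $P_1\cup P_2\cup P_3$ respectively. The residue theorem for the first differential shows that
$$\|f\|^2:=\sum_{p\in P_i}q_p(f)$$
does not depend on $i$. For the second one it gives
$$\sum_{i=1}^3\sum_{p\in P_i}q_p(f)\,t(p)=0. \tag{3}$$

*Step 3. Taking the trace.* If $\|f\|=0$, then $f\in\mathcal L(Z+H-F_1)\cong\mathcal L(Z)=0$. So $\|\cdot\|$ is a Hermitian norm on $V$. Choose an orthonormal basis $f_1,\dots,f_r$ and set
$$\lambda(p)=\frac1r\sum_{s=1}^r q_p(f_s).$$
Since $q_p\le\|\cdot\|^2$ and $q_p$ has rank at most one, its trace is at most $1$. Thus $0\le\lambda(p)\le1/r$. The two equalities in (2) follow from the definition of the norm and from (3). ∎

## §3. Construction of pseudoholomorphic arrangements

By a *pseudoholomorphic arrangement* we mean the pair of real loci of two nonsingular real curves in $\mathbb{CP}^2$ which are transverse to each other and holomorphic for the same tame, conjugation-anti-invariant almost complex structure.

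We say that $(\mathbb RA,\mathbb RB)$ is *contained* in $(\mathbb RA',\mathbb RB')$ if some homeomorphism of $\mathbb{RP}^2$ takes $\mathbb RA$ into $\mathbb RA'$ and $\mathbb RB$ into $\mathbb RB'$.

**Theorem 2.** *There is a constant $c>0$ such that, for any integer $a\ge1/c$ and any positive integer $b$ divisible by $4$, there is an arrangement $(\mathbb RA,\mathbb RB)$ with the following properties.*

*(a) It is not contained in $(\mathbb RA',\mathbb RB')$ for any nonsingular real algebraic curves $A'$, $B'$ with $\deg A'\le(1+c)a$ and $\deg B'\le(1+c)b$.*

*(b) It is a pseudoholomorphic arrangement with $\deg A=a$ and $\deg B=b$. Moreover, the curve $A$ is algebraic.*

In this section we construct the arrangement and prove Part (b). Part (a) is proved in §4.

We draw real curves on the sphere $S$ which double covers $\mathbb{RP}^2$. The ray through $(\cos\theta,\sin\theta,t)$ has coordinates $(\theta,t)$. The two poles $O_\pm$, where $t=\pm\infty$, lie over $O$. The antipodal map is $-(\theta,t)=(\theta+\pi,-t)$.

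A *meridian* $\{\theta=\mathrm{const}\}$ is always traversed from $O_-$ to $O_+$. Without its ends, it projects bijectively onto a line through $O$ with $O$ removed. A point is *below* a circle separating the poles if it lies on the side of $O_-$. We put $\theta_1=0$, $\theta_2=120^\circ$, $\theta_3=240^\circ$.

*Proof of Theorem 2(b).* The choices made in Steps 1–3 do not depend on $a$ and $b$.

*Step 1. Nine lines and two ovals.* Let
$$p(\theta)=8.01\cos\theta,\qquad q(\theta)=9\cos\theta+7\sqrt3\,\sin\theta=\sqrt{228}\,\cos(\theta-\alpha),\quad\alpha\approx53.4^\circ.$$
Consider the three lines $t=p(\theta-\theta_i)$ and the three lines $t=q(\theta-\theta_i)$, each of the latter taken twice.

The function $q$ is at least $8$ precisely on an arc which is approximately $[-4.6^\circ,111.4^\circ]$. Hence, on the arc $[55^\circ,114^\circ]$, the only one of these six functions that attains the value $8$ is $q(\theta)$. Moreover, $q'<0$ on this arc, and $q<8$ on $[112^\circ,114^\circ]$.

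Choose a smooth function $\chi\ge0$ which is supported in $(55^\circ,114^\circ)$, is non-decreasing on $[55^\circ,112^\circ]$, and satisfies $\chi(60^\circ)=8$. Put $h(\theta)=\sum_i\chi(\theta-\theta_i)$.

For every $\tau\in[0,1]$, the graph $t=8+\tau h(\theta)$ is transverse to all our lines. Indeed, at an intersection point over $[55^\circ,114^\circ]$ we have $q'<0\le\tau h'$. The same holds over the two rotated arcs. Elsewhere the graph is $t=8$, and none of the lines is tangent to it. The lines are also transverse to $t=5$.

Consider the four graphs
$$t=-8-\tau h(\theta+\pi),\qquad t=-5,\qquad t=5,\qquad t=8+\tau h(\theta). \tag{4}$$
They project to two nested ovals in $\mathbb{RP}^2$. For $\tau=1$, these graphs (in boldface) and the nine lines meet each meridian $\theta=\theta_i$ at
$$\mathbf{-16},\ -15,\ -15,\ \mathbf{-5},\ -4.005,\ -4.005,\ \mathbf 5,\ 6,\ 6,\ \mathbf 8,\ 8.01,\ 9,\ 9. \tag{5}$$

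We now replace $h$ by a $C^1$-close real trigonometric polynomial. We also move the nine lines slightly, so that they meet each meridian $\theta=\theta_i$ at distinct points. This preserves the transversality and the position of the lines relative to the graphs (4) on these meridians. Thus the $u$-th line from the bottom lies above exactly $k_u$ of the four graphs, where
$$(k_1,\dots,k_9)=(1,1,2,2,3,3,4,4,4).$$
Note that
$$4-k_{10-u}\le k_u-1\qquad(u=1,\dots,9). \tag{6}$$

Next we let $\theta$ take complex values. A real analytic periodic function with simple real zeros has no non-real zeros near the real axis, and this holds uniformly in a compact family. So there is $\eta>0$ such that, for all $\tau\in[0,1]$:

- the four graphs (4) are pairwise disjoint over $|\operatorname{Im}\theta|\le2\eta$;
- they are disjoint from the nine lines over the *collar* $K=\{\eta\le|\operatorname{Im}\theta|\le2\eta\}$.

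Choose $R$ such that $|t|<R$ on all the graphs (4) over $K$. In the real picture we take $\tau=1$ from now on.

*Step 2. Gates and ovals.* For $u=0,\dots,8$ and $i=1,2,3$, take a point of the meridian $\theta=\theta_i$ just below the $(u+1)$-st line. Exactly $u$ lines and $k_{u+1}$ graphs (4) pass below this point.

For $u=0$ we denote the point by $z_i$. For $u\ge1$ we extend it to a short horizontal segment $\sigma_{u,i}$ centred at it and disjoint from the lines and the graphs. We call these segments *gates*, and we call their antipodes *back gates*. Exactly $u$ lines and $4-k_{10-u}$ graphs pass below the back gate $-\sigma_{9-u,i}$.

For each $u=1,\dots,8$, the six segments
$$\sigma_{u,1},\quad-\sigma_{9-u,3},\quad\sigma_{u,2},\quad-\sigma_{9-u,1},\quad\sigma_{u,3},\quad-\sigma_{9-u,2} \tag{7}$$
are centred at $\theta=0^\circ,60^\circ,\dots,300^\circ$. We give all the segments the same length. Join consecutive segments (7) by six arcs so as to obtain the graph of a smooth function of $\theta$. Do this so that the eight graphs are disjoint and the $(9-u)$-th one is antipodal to the $u$-th one. The joining arcs may cross the lines and the graphs (4).

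Surround each joining arc by a thin oval with exactly two vertical tangents, both ordinary. Surround each of the points $\pm z_i$ by eight small concentric circles. We choose all these ovals pairwise disjoint and antipodally symmetric. We also require that no meridian meets both a thin oval and one of the small circles.

*Step 3. Equations of the ovals.* In $\mathbb{RP}^2$ the ovals of Step 2 split into eight families. The $u$-th family consists of the three thin ovals along the $u$-th graph over $0<\theta<\pi$, together with the $u$-th circles around $z_1,z_2,z_3$.

No line through $O$ meets two ovals of the same family. Hence the $u$-th family is given by an equation
$$(t-\varphi_u(\theta))^2=D_u(\theta),\qquad\varphi_u(\theta+\pi)=-\varphi_u(\theta),\quad D_u(\theta+\pi)=D_u(\theta), \tag{8}$$
where $D_u$ has simple zeros. After a $C^1$-small change, we may assume that $\varphi_u$ and $D_u$ are trigonometric polynomials.

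Now add $N^{-2}\cos2N\theta$ to each $D_u$, where $N\ge5$ is a large integer. This term is $C^1$-small on the real axis and exponentially large on $K$. So the real picture is preserved, and
$$|D_u|>(R+|\varphi_u|)^2\quad\text{on }K.$$
Therefore the complex curves (8) avoid the compact set $\{\theta\in K,\ |t|\le R\}$. For large $N$, each equation (8) homogenizes to a real form of degree $2N$ of the shape
$$(x^2+y^2)^{N-1}t^2+(\text{terms of lower degree in }t).$$

We fix such an $N$ and put
$$c=\frac1{3000N}.$$
Given $a\ge1/c$ and $b$, define integers $n,w,m,s,M$ by
$$b=4n,\qquad w=\lfloor ca\rfloor,\qquad a=9m+16wN+2s\quad(0\le s\le8),\qquad M=8w(N-1)+s.$$
Then
$$w\ge1,\qquad ca<2w,\qquad m\ge320\,wN,\qquad a=9m+2M+16w. \tag{9}$$

*Step 4. The curve $B$.* Take $2n$ distinct circles $t^2=\rho^2(x^2+y^2)$, with $n$ values of $\rho$ very close to $5$ and $n$ values very close to $8$. Let $B_0$ be a nonsingular real algebraic curve of degree $4n$ very close to their union.

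Over a neighbourhood of $|\operatorname{Im}\theta|\le2\eta$, the curve $B_0$ consists of $2n$ annuli $t=\beta(\theta)$, where $\theta$ is taken modulo $2\pi$. Each $\beta$ is holomorphic and close to the corresponding constant $\rho$.

Let $\kappa:\mathbb R\to[0,1]$ be a smooth even function which equals $1$ on $[-\eta,\eta]$ and vanishes outside $[-2\eta,2\eta]$. Replace each of the $n$ annuli with $\rho$ close to $8$ by
$$t=\beta(\theta)+\kappa(\operatorname{Im}\theta)\,h(\theta).$$
By the choice of $\eta$, the result is an embedded conjugation-invariant surface $B$ isotopic to $B_0$. It is holomorphic outside the collar. Over the collar it lies in $|t|<R$ and avoids the nine lines. On $S$, its real locus consists of $4n$ disjoint graphs, $n$ near each of the graphs (4).

*Step 5. The curve $A$.* Take the product of $(x^2+y^2)^s$ and the $8w$ forms of degree $2N$ which define the curves
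$$(t-\varphi_u)^2=D_u+j\delta,\qquad u=1,\dots,8,\quad j=1,\dots,w,$$
where $\delta>0$ is small. This product has degree $a-9m$ and equals
$$(x^2+y^2)^Mt^{16w}+(\text{terms of lower degree in }t).$$
Away from $O$, its real zero set is nonsingular and consists of $w$ parallel copies of each oval of Step 2.

In the leading term, replace $(x^2+y^2)^M$ by $\prod_{j=1}^M(x^2+y^2-j\varepsilon t^2)$ with a small $\varepsilon>0$. The isolated real zero $O$ turns into $M$ small ovals nested around $O$. To see this, rescale the chart $t=1$ by $\sqrt\varepsilon$: the other terms vanish at $O$ to order greater than $2M$. A further small real perturbation gives a nonsingular curve $E$.

Add to $E$ a collection of $9m$ generic real lines, $m$ of them very close to each of the nine lines. The union is a nodal curve of degree $a$. At each of its real nodes both branches are real and non-vertical.

By Brusotti's theorem [1], the nodes of a real plane nodal curve can be smoothed independently. We smooth all of them. At each real node we choose the smoothing which yields two disjoint graphs over the $\theta$-axis. Let $A$ be the resulting nonsingular algebraic curve.

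If all the perturbations are small enough, then $A$ does not meet $B$ over the collar. For a generic choice, $A$ is transverse to $B$. Both surfaces are holomorphic near their common points, so all the intersections are positive.

Apply the projective transformation $t\mapsto\varepsilon't$ with a small $\varepsilon'>0$. The non-holomorphic part of $B$ becomes a union of graphs which are $C^1$-close to the line $t=0$. So $B$ becomes symplectic for the Fubini–Study form. A real symplectic surface whose only singularities are positive transverse double points is a real pseudoholomorphic curve (see [6, §1]). Applying this to $A\cup B$ proves Part (b). ∎

We now record the properties of the arrangement which will be used in §4. We describe it on $S$, as it was before the last rescaling.

Consider the interval of $\theta$ between two consecutive segments (7). Over this interval $\mathbb RA$ has no vertical tangents, so it consists of disjoint graphs. Leave aside the circles near the poles. At either end of the interval we see, from bottom to top, nine groups of $m$ branches coming from the lines, with $2w$ branches coming from the thin ovals between each two consecutive groups.

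Since the order is the same at both ends, each of these sets of $2w$ branches closes up into a nest of $w$ ovals. We call such a nest a *barrier*. Its innermost disk contains the ends of the two adjacent segments (7). This gives the first two of the following properties.

**(P1)** The preimage of $\mathbb RA$ in $S$ consists of:

- $2M$ small circles around the poles;
- $9m$ *main circles*, which also separate the poles and form nine consecutive groups of $m$ circles;
- a nest of $8w$ ovals around each of the points $\pm z_i$;
- the barriers.

The points $z_i$ lie below the first group of main circles.

**(P2)** For $u=1,\dots,8$, there is a simple closed curve $\Gamma_u$ which separates the $u$-th group from the $(u+1)$-st one. It consists of the six segments (7), in this cyclic order, and of six arcs lying in the innermost disks of barriers. We have $\Gamma_{9-u}=-\Gamma_u$.

For a point $z\in S$, let $\nu(z)$ be the number of circles of the preimage of $\mathbb RB$ which separate $z$ from $O_-$. We call the three meridians $\theta=\theta_i+\pi$ *walls*. They pass through the back gates, and $\nu$ does not decrease along them. Together with (6), this gives the third property.

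**(P3)** The walls cut $S$ into three *sectors*, and the $i$-th sector contains $z_i$ and the gates $\sigma_{u,i}$. We have $\nu=nk_1$ near $z_i$, and $\nu=nk_{u+1}$ on $\sigma_{u,i}$. On the back gates of $\Gamma_u$, and on the parts of the walls below $\Gamma_u$, we have $\nu\le n(k_u-1)$.

## §4. Algebraic non-realizability

In this section we prove Theorem 2(a). Suppose that a homeomorphism $\Psi$ takes $\mathbb RA$ into $\mathbb RA'$ and $\mathbb RB$ into $\mathbb RB'$, where $A'$ and $B'$ are as in the theorem. Put
$$e_A=\deg A'-9m,\qquad e_B=\deg B'-4n.$$
By (9) and the definition of $c$,
$$\deg A'<a+2w,\qquad e_A<16wN+16+2w\le20wN\le\frac m{16},\qquad e_B\le4cn\le\frac n{16}. \tag{10}$$

After changing $\Psi$ near $O$ and then choosing new coordinates in the target, we may assume that $\Psi(O)=O\notin A'\cup B'$. Lift $\Psi$ to a homeomorphism of $S$ fixing the poles. The lift commutes with the antipodal map.

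We transport all the objects in (P1)–(P3), including the function $\nu$, by this lift, and we keep their names. These properties are topological, so they still hold. Of course, the walls need no longer be meridians.

Let $\mu_i$ be the meridian through $z_i$. After moving $z_i$ slightly, we may assume that the corresponding complex line is transverse to $A'$ and $B'$.

*Step 1. Consequences of Bézout's theorem.* The meridian $\mu_i$ meets each of the $2M+9m$ circles in (P1) that separate the poles. It also meets each of the $8w$ ovals around $z_i$ at least twice. By (9), this accounts for $a$ points of $A'$. By (10), there are fewer than $2w$ further points. Therefore:

(i) $\mu_i$ does not enter the innermost disk of any barrier, since this would give $2w$ further points;

(ii) after reaching $\Gamma_{u+1}$, the meridian $\mu_i$ never returns to $\Gamma_u$, since this would give $2m\ge2w$ further points.

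Along $\mu_i$, the function $\nu$ goes from $0$ to $4n$ in at most $4n+e_B$ unit steps. Hence:

(iii) between any two points of $\mu_i$, the function $\nu$ decreases by at most $e_B/2<n$.

*Step 2. The meridian $\mu_i$ passes through the gates $\sigma_{u,i}$.* Put $z_{0,i}=z_i$. For $u=1,\dots,8$, let $z_{u,i}$ be the first point of $\Gamma_u$ on $\mu_i$ after $z_{u-1,i}$. We prove by induction that
$$z_{u,i}\in\sigma_{u,i}\quad(1\le u\le8),\qquad\nu(z_{u,i})=nk_{u+1}\quad(0\le u\le8). \tag{11}$$

Consider the arc of $\mu_i$ from $z_{u-1,i}$ to $z_{u,i}$. It lies below $\Gamma_u$, except for its end. It starts in the $i$-th sector at a point where $\nu=nk_u$. By (iii), we have $\nu>n(k_u-1)$ on the whole arc.

By (P3), the arc therefore meets neither the walls nor the back gates of $\Gamma_u$. In particular, it stays in the $i$-th sector. By (i) and (P2), its end must lie on $\sigma_{u,i}$. This proves (11).

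*Step 3. The three meridians do not lie in a half-plane.* By (ii), the point $z_{4,i}\in\sigma_{4,i}$ is the first point of $\Gamma_4$ on the whole of $\mu_i$.

Again by (ii), the last point of $\Gamma_5$ on $\mu_i$ belongs to the arc from $z_{5,i}$ to $z_{6,i}$. By Step 2, this arc lies in the $i$-th sector, and $\nu>n(k_6-1)\ge n(k_5-1)$ on it. So this last point lies on $\sigma_{5,i}$.

Let $\mu_i^*$ be the meridian opposite to $\mu_i$. It is the antipodal image of $\mu_i$ traversed backwards. Since $\Gamma_4=-\Gamma_5$, the meridian $\mu_i^*$ first reaches $\Gamma_4$ at a point of $-\sigma_{5,i}$.

Thus the initial arcs of the six meridians join $O_-$ to the six segments (7) of $\Gamma_4$, within the disk bounded by $\Gamma_4$. So these meridians are distinct, and their cyclic order is
$$\mu_1,\ \mu_3^*,\ \mu_2,\ \mu_1^*,\ \mu_3,\ \mu_2^*.$$
Three directions which alternate with their opposites do not lie in a closed half-plane. Hence we can write $\mu_i$ as the set of rays through $(X_i,t)$, $t\in\mathbb R$, where the vectors $X_i$ are pairwise non-proportional and satisfy (1).

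*Step 4. Application of Theorem 1.* On $S$, orient each circle of either curve which separates the poles so that $\theta$ increases by $2\pi$ along it. The antipodal map preserves $d\theta$, so these orientations descend to $\mathbb{RP}^2$. Orient the other components of $\mathbb RA'$ and $\mathbb RB'$ arbitrarily.

At its first and at its last intersection with such a circle, $\mu_i$ passes from the side of $O_-$ to the side of $O_+$. Hence both these intersections are positive points.

Let $P_i^B$ consist of the first intersections of $\mu_i$ with the $4n$ circles counted by $\nu$. Divide them into four consecutive groups of $n$ points. Let
$$\beta_{1,i}<\beta_{2,i}<\beta_{3,i}<\beta_{4,i}$$
be the largest values of $t$ in these groups.

Let $P_i^A$ consist of the last intersections of $\mu_i$ with the $9m$ main circles. The points coming from the $u$-th group of circles occur after $z_{u-1,i}$, where $\nu=nk_u$ by (11). Therefore they satisfy
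$$t>\beta_{k_u,i}. \tag{12}$$

Apply Theorem 1 to $A'$ with the sets $P_i^A$, and to $B'$ with the sets $P_i^B$. Let $T_i^A$ and $T_i^B$ be the resulting weighted means of $t$ over $P_i^A$ and $P_i^B$. Then
$$T_1^A+T_2^A+T_3^A=0=T_1^B+T_2^B+T_3^B. \tag{13}$$
By (10), the weights for $A'$ and for $B'$ are at most
$$\frac1{9m-2e_A}\le\frac8{71m}\qquad\text{and}\qquad\frac1{4n-2e_B}\le\frac8{31n}$$
respectively.

Let $j\in\{1,2,3\}$. Exactly $2jm$ points of $P_i^A$ belong to groups with $k_u\le j$, so their total weight is at most $16j/71$. By (12),
$$T_i^A>\beta_{4,i}-\sum_{j=1}^3\frac{16j}{71}\,(\beta_{j+1,i}-\beta_{j,i}).$$
The first $j$ groups of $P_i^B$ have total weight at least $1-8(4-j)/31=(8j-1)/31$. Hence
$$T_i^B\le\beta_{4,i}-\sum_{j=1}^3\frac{8j-1}{31}\,(\beta_{j+1,i}-\beta_{j,i}).$$

The inequality $16j/71<(8j-1)/31$ is equivalent to $72j>71$, so it holds for all $j\ge1$. Thus $T_i^A>T_i^B$ for $i=1,2,3$, which contradicts (13). Theorem 2 is proved. ∎

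**Remark 1.** Steps 1–3 use only Bézout's theorem for lines, so the algebraic input is confined to Theorem 1. For the pseudoholomorphic quartic of §3, that theorem fails already with $e=0$: the boldface numbers in (5) add up to $-8$ on each of the three meridians. The role of the curve $A$ is to make this failure visible in the isotopy type.

**Remark 2.** The constant $c$ depends on the approximation in Step 3 of §3, and we have not estimated it numerically. The proof compares the relations (2) for two different curves. It does not show whether a gap proportional to the degree also occurs for a single nonsingular curve, or for a curve and three lines.
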